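\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Painlev\'e VI equation]{Unitary monodromy and smoothness along the real axis for the Painlev\'e VI equation with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of the Painlev\'e VI equation whose associated linear ODE has irreducible unitary monodromy, with no restriction on the four parameters.

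(i) We find all parameters for which every such solution is free of poles in $\R\setminus\{0,1\}$. They form a sequence of curves through the previously known parameters $(\frac{(2n+1)^2}{8},\frac{-1}{8},\frac18,\frac38)$, together with an explicit discrete set.

(ii) On a single component of $\R\setminus\{0,1\}$, the same property holds for a set of parameters with nonempty interior. Off a locally finite family of hyperplanes, we determine this set exactly.
\end{abstract}
\maketitle

\section{Introduction}

The Painlev\'e VI equation is
\begin{align}
\lambda''={}&\frac12\Big(\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda-t}\Big)\lambda'^2-\Big(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\Big)\lambda'\notag\\
&+\frac{\lambda(\lambda-1)(\lambda-t)}{t^2(t-1)^2}\Big[\alpha+\beta\frac t{\lambda^2}+\gamma\frac{t-1}{(\lambda-1)^2}+\delta\frac{t(t-1)}{(\lambda-t)^2}\Big].\label{pvi}
\end{align}
We denote it by PVI$(\theta)$, where $\theta=(\theta_0,\theta_1,\theta_t,\theta_\infty)$ and
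\[
(\alpha,\beta,\gamma,\delta)=\tfrac12(\theta_\infty^2,\,-\theta_0^2,\,\theta_1^2,\,1-\theta_t^2).
\]

We rely on two classical properties, both found in \cite{IKSY}. First, every solution continues meromorphically along all paths in $\C\setminus\{0,1\}$. Second, \eqref{pvi} governs the isomonodromic deformation of
\begin{align}
w''&+\Big[\frac{1-\theta_0}z+\frac{1-\theta_1}{z-1}+\frac{1-\theta_t}{z-t}-\frac1{z-\lambda}\Big]w'\notag\\
&+\frac1{z(z-1)}\Big[\kappa-\frac{t(t-1)K}{z-t}+\frac{\lambda(\lambda-1)\mu}{z-\lambda}\Big]w=0.\label{fuchs}
\end{align}
Here $\kappa=\frac14[(\theta_0+\theta_1+\theta_t-1)^2-\theta_\infty^2]$ and
\begin{align*}
t(t-1)K={}&\lambda(\lambda-1)(\lambda-t)\mu^2+\kappa(\lambda-t)\\
&-\{\theta_0(\lambda-1)(\lambda-t)+\theta_1\lambda(\lambda-t)+(\theta_t-1)\lambda(\lambda-1)\}\mu .
\end{align*}
Equation \eqref{pvi} is equivalent to the system $\lambda'=K_\mu$, $\mu'=-K_\lambda$. The exponent difference of \eqref{fuchs} at $i\in\{0,1,t,\infty\}$ is $\theta_i$, and $\lambda$ is an apparent singularity with exponents $0,2$.

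\begin{definition}\label{def}
A second order Fuchsian equation is \emph{unitary} if its projective monodromy group is irreducible and conjugate to a subgroup of $PSU(2)$. A solution $\lambda(t)$ is \emph{unitary} if \eqref{fuchs} is. We call PVI$(\theta)$ \emph{smooth on} $I\subset\R\setminus\{0,1\}$ if no branch of any unitary solution has a pole in $I$.
\end{definition}

Irreducibility is automatic when no $\theta_i$ is an integer (Lemma \ref{irr}). Unitary solutions can exist only if all $\theta_i$ are real and nonzero. Since the signs are immaterial, we assume $\theta_i>0$ throughout.

Chen, Kuo and Lin \cite{CKL1} asked how the monodromy affects the poles of $\lambda(t)$. The known answer is the following.

\medskip\noindent\textbf{Theorem A.} \emph{For every integer $n\ge0$, PVI$(\frac12,\frac12,\frac12,n+\frac12)$ is smooth on $\R\setminus\{0,1\}$.}\medskip

The case $n=0$ is in \cite{CKLW}, the case $n=1$ is the main theorem of \cite{CKL1}, and the general case is in its sequel \cite{CKL2}. In \cite{CKL1} unitarity is defined on a torus covering the sphere twice. The group used there has index at most two in ours, so one is relatively compact exactly when the other is, and the two definitions agree.

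For other half-integer exponents there is a related result on Heun equations.

\medskip\noindent\textbf{Theorem B.} (\cite{CL,EG1}) \emph{Let $n_1,\dots,n_4\ge0$ be integers, not all zero. A unitary Heun equation with singular points in $\R\cup\{\infty\}$ and exponent differences $n_i+\frac12$, in some order, exists if and only if, for some labelling $\{i,j,k,l\}=\{1,2,3,4\}$,}
\begin{equation}\label{clcond}
n_i\ge1,\qquad n_j\ge1,\qquad n_i+n_j\ge n_k+n_l+2 .
\end{equation}

Existence is due to Eremenko and Gabrielov, and nonexistence to Chen and Lin. Both are stated in \cite[\S1]{CL} for the pull-back of the equation to a rectangular torus.

All these results concern half-integer exponents, for which the linear equation can be solved explicitly. Our main theorem settles the question for all parameters. Put
\[
\omega=\dist(\theta_\infty,2\Z+1).
\]

\begin{theorem}\label{main}
Suppose that PVI$(\theta)$ has a unitary solution. Then it is smooth on $\R\setminus\{0,1\}$ if and only if one of the following holds.
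\begin{itemize}
\item[(i)] $\theta_0=\theta_1=\theta_t=\omega\le\frac12$.
\item[(ii)] $\theta_0=\theta_1=\theta_t=\theta_\infty=n+\frac12$ for an integer $n\ge1$.
\item[(iii)] $\theta_0=\theta_1=\theta_t=\frac32$ and $\theta_\infty=\frac12$.
\end{itemize}
\end{theorem}

In case (i) the parameters are
\[
(\alpha,\beta,\gamma,\delta)=\tfrac12\big((2k+1\pm\nu)^2,-\nu^2,\nu^2,1-\nu^2\big),\qquad k\in\Z_{\ge0},\quad 0<\nu\le\tfrac12,
\]
and Theorem A is the endpoint $\nu=\frac12$. Smoothness in cases (ii) and (iii) is a short consequence of Theorem B. The new assertions are case (i) for $\nu<\frac12$ and the completeness of the list.

On a single interval the property is far less rigid.

\begin{theorem}\label{interval}
Let $I$ be one of $(-\infty,0)$, $(0,1)$, $(1,\infty)$. Let $a_1,a_2,a_3$ be $\theta_0,\theta_1,\theta_t$, listed in the order in which $0,1,t$ lie on $\R$ for $t\in I$. If
\begin{equation}\label{poly}
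a_2+|a_1-a_3|\le\omega\le\min\{a_1+a_3-a_2,\ 2-a_1-a_2-a_3\},
\end{equation}
then PVI$(\theta)$ is smooth on $I$.

Conversely, suppose that PVI$(\theta)$ has a unitary solution and that none of the numbers $\pm\theta_0\pm\theta_1\pm\theta_t\pm\theta_\infty$ is an odd integer. Then smoothness on $I$ implies \eqref{poly}.
\end{theorem}

\begin{remark}
The smoothness statements are not vacuous. In cases (i)--(iii), and under \eqref{poly}, the angles $(\theta_0,\theta_1,\theta_t,\theta_\infty+1)$ satisfy the strict inequalities of Mondello and Panov \cite{MP}. So they are the angles of a spherical metric with four cone points. By Lemma \ref{pole}, unitary solutions then exist and some of them have poles.

Two questions are not treated here. One concerns solutions with diagonal monodromy, which occur only if some $\theta_i$ is an integer. The other is the converse in Theorem \ref{interval} on the excluded hyperplanes.
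\end{remark}

Our proofs use spherical quadrilaterals in place of explicit solutions, and several ingredients have earlier sources. Heun equations at the poles of $\lambda(t)$ are studied in \cite{DK}, and their relation to quadrilaterals in \cite{EG2}. The reality of the accessory parameter is a Sturm--Liouville argument. It is used for the Lam\'e equation by Chen and Zhang \cite{CZ}, who count the unitary Lam\'e equations on rectangular tori. The matching with hypergeometric equations follows Jimbo \cite{J}; see \cite{BIPT} for Heun's equation. Lemma \ref{deform} is a projective form of the deformation of quadrilaterals with a fixed net. That deformation appears in Gabrielov's classification of generic spherical quadrilaterals \cite{G}, which includes those with three convex corners. The attachment of hemispheres in \S5 goes back to Klein.

In \S2 we pass from poles to Heun equations and quadrilaterals. Section 3 contains the smoothness results. In \S4 we construct quadrilaterals and finish the proof of Theorem \ref{interval}. Theorem \ref{main} is proved in \S5.

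\section{Poles of solutions and Heun equations}

In the normal form $w''=Q(z)w$, a Heun equation with exponent differences $a_1,\dots,a_4$ has monodromy matrices $M_i\in SL(2,\C)$ with
\begin{equation}\label{mon}
\tr M_i=-2\cos\pi a_i,\qquad M_1M_2M_3M_4=I_2 .
\end{equation}
The normal form of \eqref{fuchs} has monodromy $-I_2$ at $\lambda$. Absorbing this sign into the matrix at $\infty$, we obtain \eqref{mon} for the numbers $\theta_0,\theta_1,\theta_t,\theta_\infty+1$.

\begin{lemma}\label{irr}
Consider \eqref{fuchs} or a Heun equation, with non-integer exponent differences at $0,1,t,\infty$. If the projective monodromy group is conjugate into $PSU(2)$, then it is irreducible.
\end{lemma}

\begin{proof}
Otherwise the group is diagonal, and some ratio $f$ of solutions has a rational logarithmic differential $df/f$. This form has poles at $0,1,t,\infty$, so it has at least two zeros, counted with multiplicity. Its zeros are critical points of $f$. But away from $0,1,t,\infty$, the function $f$ has at most one critical point, the simple one at $\lambda$.
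\end{proof}

\begin{lemma}\label{pole}
Let $t_0\in\C\setminus\{0,1\}$. Some unitary solution of PVI$(\theta)$ has a pole at $t_0$ if and only if there is a unitary Heun equation with exponent differences $\theta_0,\theta_1,\theta_t$ at $0,1,t_0$, and $\theta_\infty+1$ or $|\theta_\infty-1|$ at $\infty$.
\end{lemma}

\begin{proof}
Let $\rho=\frac12(1-\theta_0-\theta_1-\theta_t\pm\theta_\infty)$, $u=1/\lambda$ and $v=\lambda(\lambda\mu+\rho)$. Since $\rho^2+(\theta_0+\theta_1+\theta_t-1)\rho+\kappa=0$, the function $K$ is a polynomial in $u,v$. Moreover
\[
u'=-K_v,\qquad v'=K_u,\qquad t(t-1)K|_{u=0}=\mp\theta_\infty v+c(t)
\]
for a function $c$ of $t$ alone. So the initial value $(u,v)(t_0)=(0,v_0)$ gives a solution with a simple pole at $t_0$. As $v_0$ varies, $K_0:=K|_{t=t_0}$ takes every complex value.

Every pole arises in this way. Indeed, substituting a Laurent series in \eqref{pvi} shows that a pole is simple, with residue $\pm t_0(t_0-1)/\theta_\infty$. Then $\lambda'=K_\mu$ shows that $\lambda\mu+\rho$ vanishes at $t_0$ for the corresponding sign, so $v$ is holomorphic at $t_0$.

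As $t\to t_0$, equation \eqref{fuchs} converges, locally uniformly in $\C\setminus\{0,1,t_0\}$, to
\[
w''+\Big[\frac{1-\theta_0}z+\frac{1-\theta_1}{z-1}+\frac{1-\theta_t}{z-t_0}\Big]w'+\frac1{z(z-1)}\Big[\kappa+\rho-\frac{t_0(t_0-1)K_0}{z-t_0}\Big]w=0 .
\]
Up to a gauge factor, this is the general Heun equation with the stated exponent differences, the one at $\infty$ being $|\theta_\infty\mp1|$. The monodromy matrices around $0,1,t$ converge as well. By isomonodromy, the two representations have the same character. Hence, if either is irreducible, they are conjugate.
\end{proof}

\begin{lemma}\label{integer}
If PVI$(\theta)$ has a unitary solution and some $\theta_i$ is an integer, then every $t_0\in\C\setminus\{0,1\}$ is a pole of some unitary solution.
\end{lemma}

\begin{proof}
For the given solution, the monodromy matrix at the point $i$ is scalar. Consider Heun equations with exponent differences $\theta_0,\theta_1,\theta_t,\theta_\infty+1$ at $0,1,t_0,\infty$. At the point $i$ the difference is an integer $k\ge1$. The absence of logarithms there is an equation of degree $k$ for the accessory parameter. Choose a root.

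By \eqref{mon}, the other three matrices have the same traces and the same scalar product as for the given solution. An irreducible group generated by $A,B\in SL(2,\C)$ is determined up to conjugacy by $\tr A$, $\tr B$ and $\tr AB$. So this Heun equation is unitary, and Lemma \ref{pole} applies.
\end{proof}

From now on all exponent differences are non-integers, and angles are measured in units of $\pi$.

A \emph{spherical quadrilateral} $\Omega$ with angles $a=(a_1,\dots,a_4)$ is a closed disc with a metric of curvature $1$, four geodesic sides, and interior angles $a_i$ in this cyclic order. The $i$-th side joins the corners $i$ and $i+1$, with indices taken modulo $4$. A developing map $f:\Omega\to S^2\subset\R^3$ is a local isometry away from the corners. It sends the $i$-th side into a great circle $n_i^\perp$. We choose the unit vector $n_i$ so that $\ip f{n_i}>0$ just inside that side. These \emph{inner normals} satisfy
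\begin{equation}\label{gram}
\ip{n_{i-1}}{n_i}=-\cos\pi a_i .
\end{equation}

We use the following standard correspondence. Let a Heun equation with real singular points and real coefficients be unitary, and let $f$ be a ratio of solutions with monodromy in $PSU(2)$. By irreducibility, the metric $2|df|/(1+|f|^2)$ does not depend on the choice of $f$. It is therefore invariant under $z\mapsto\bar z$, and the upper half-plane is a spherical quadrilateral with angles $a_i$. Conversely, map a spherical quadrilateral conformally onto the half-plane. The Schwarzian derivative of its developing map defines a real Heun equation, which is unitary by the reflection principle and Lemma \ref{irr}.

Let $J_{ij}$ be the closed interval with the two distinct endpoints $\cos\pi(a_i\pm a_j)$.

\begin{lemma}\label{overlap}
If matrices $M_i\in SU(2)$ satisfy \eqref{mon} and generate an irreducible group, then $J_{ij}\cap J_{kl}$ has nonempty interior whenever $\{i,j,k,l\}=\{1,2,3,4\}$.
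\end{lemma}

\begin{proof}
After braid moves we may assume $(i,j,k,l)=(1,2,3,4)$. The number $\frac12\tr M_1M_2$ lies in $J_{12}$, and it is an endpoint exactly when $M_1$ and $M_2$ commute. The same number is $\frac12\tr M_3M_4\in J_{34}$.

Suppose the two intervals meet in a single point. That point is an endpoint of both, and it is not $\pm1$, because both intervals lie in $[-1,1]$. Then every $M_i$ commutes with the non-scalar matrix $M_1M_2$, contrary to irreducibility.
\end{proof}

\section{Smoothness of unitary solutions}

\begin{proposition}\label{none}
Let $a_1,a_2,a_3>0$ and $\omega=\dist(a_4,2\Z)$ satisfy \eqref{poly}. Then no Heun equation with exponent differences $a_1,\dots,a_4$ at real points $x_1<x_2<x_3$ and $x_4=\infty$ is unitary.
\end{proposition}

\begin{proof}
Comparing the outer terms of \eqref{poly} gives
\begin{equation}\label{small}
a_2\le\min\{a_1,a_3\},\qquad a_2+\max\{a_1,a_3\}\le1 .
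\end{equation}
In particular $a_1,a_2,a_3,\omega\in(0,1)$. Suppose that a unitary equation exists.

\smallskip\textbf{Step 1.} \emph{The equation is real.}

Write $Q=Q_0+E/P$, where $P=\prod_{i\le3}(z-x_i)$, $Q_0$ is real and $E\in\C$. Let $w_1,w_2$ be a basis with monodromy in $SU(2)$. On $(x_1,x_2)$ put $W=\im(w_1'\bar w_1+w_2'\bar w_2)$. Then
\[
W'=(\im E)\,(|w_1|^2+|w_2|^2)/P .
\]
The function $W$ is unchanged by a unitary change of basis. So near $x_i$, $i=1,2$, we may take $w_1,w_2$ to be the Frobenius solutions, with exponents $(1\pm a_i)/2$. Then $\im(w_j'/w_j)$ is bounded and $W=O(|z-x_i|^{1-a_i})$. Thus $W$ vanishes at both ends of the interval, which forces $\im E=0$.

We obtain a spherical quadrilateral $\Omega$ with angles $a$. Let $p\in S^2$ be the image of its fourth corner.

\smallskip\textbf{Step 2.} \emph{We have $\ip p{n_1}>0$ and $\ip p{n_2}>0$.}

Take an interior point $q$ of side $1$ with $f(q)\ne-p$. Let $\Gamma$ be a shortest path in $\Omega$ from corner $4$ to $q$. It is also shortest in the double of $\Omega$, where the other three cone points have total angle less than a full turn. Hence $\Gamma$ avoids them and is a smooth geodesic.

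Its length is at most $\pi$, since the curvature is $1$, and it is not $\pi$, since $f(q)\neq-p$. It is transversal to side $1$ at $q$; otherwise it would run along that side through corner $1$ or $2$. Along $\Gamma$, the function $\ell=\ip f{n_1}$ satisfies $\ell''+\ell=0$, and it vanishes at $q$ with negative derivative. So it is positive at the initial point. The same argument applies to side $2$.

\smallskip\textbf{Step 3.} \emph{The normals cannot be in this position.}

Let $d$ be the spherical distance divided by $\pi$. By \eqref{gram}, the consecutive distances in the closed chain $n_4,-n_1,n_2,-n_3$ are $a_1,a_2,a_3,\omega$. The points $n_4$ and $-n_3$ lie on the equator $p^\perp$. By Step 2, the points $-n_1$ and $n_2$ lie strictly on opposite sides of it. So the shortest arc from $-n_1$ to $n_2$ crosses the equator at a point $x$, which divides it into parts $s,s'>0$ with $s+s'=a_2$.

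Put $d_1=d(n_4,x)$ and $d_2=d(x,-n_3)$. The triangle inequality gives $|d_1-a_1|\le s$ and $|d_2-a_3|\le s'$, so $0<d_1,d_2<1$ by \eqref{small}. The two triangles are therefore non-degenerate, and both inequalities are strict. Together with \eqref{poly}, this yields
\begin{gather*}
|d_1-d_2|<a_2+|a_1-a_3|\le\omega,\qquad d_1+d_2>a_1+a_3-a_2\ge\omega,\\
2-d_1-d_2>2-a_1-a_2-a_3\ge\omega .
\end{gather*}
But $n_4,x,-n_3$ lie on one great circle, so $\omega=d(n_4,-n_3)$ equals one of the three left-hand sides. This is a contradiction.
\end{proof}

Both $\theta_\infty+1$ and $|\theta_\infty-1|$ are at distance $\omega$ from $2\Z$. Hence Lemma \ref{pole} and Proposition \ref{none} prove the first half of Theorem \ref{interval}.

If $\theta_0=\theta_1=\theta_t=\omega\le\frac12$, then \eqref{poly} holds on all three intervals. This proves smoothness in case (i) of Theorem \ref{main}, and gives in particular a new proof of Theorem A.

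\section{Existence of real poles}

Fix positive non-integers $a_1,\dots,a_4$ such that $J:=J_{12}\cap J_{34}$ has nonempty interior. Let
\[
\mathcal M=\mathcal M_{12}\sqcup\mathcal M_{34},\qquad \mathcal M_{ij}=\{\tfrac12(a_i+a_j),\ \tfrac12|a_i-a_j|\}.
\]
The endpoints of $J_{ij}$ are the numbers $\cos2\pi m$ with $m\in\mathcal M_{ij}$.

\begin{definition}
A number $y_0>\frac12$ with $2y_0\notin\Z$ is \emph{critical} if $\cos2\pi y_0$ is an endpoint of $J$ and $m-y_0\in\Z_{\ge0}$ for some $m\in\mathcal M$. It is \emph{strongly critical} if moreover $m-y_0\in\Z_{\ge0}$ for every $m\in\mathcal M$ with $\cos2\pi m=\cos2\pi y_0$.

For critical $y_0$, let $S(y_0)$ be the sign of $\prod_{m\in\mathcal M}\Gamma(y-m)$ for $y$ near $y_0$ with $\cos2\pi y$ interior to $J$.
\end{definition}

We construct quadrilaterals from Heun equations with singular points $0,t,1,\infty$ and small $t>0$. With $\delta_i=(a_i^2-1)/4$, take
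\begin{equation}\label{heun}
Q=\frac{\delta_1}{z^2}+\frac{\delta_2}{(z-t)^2}+\frac{\delta_3}{(z-1)^2}+\frac{\delta_4-\delta_1-\delta_2-\delta_3}{z(z-1)}+\frac E{z(z-t)(1-z)} .
\end{equation}
For real $E$, the Frobenius solutions
\[
u_\pm\sim(z/t-1)^{(1\pm a_2)/2}\quad(z\to t),\qquad v_\pm\sim(1-z)^{(1\pm a_3)/2}\quad(z\to1)
\]
are real on $(t,1)$.

\begin{lemma}\label{floquet}
Let $\sigma$ range over a compact interval in $(0,\infty)\setminus\Z$. For small $t>0$ there are a real $E$ and solutions
\[
\varphi_\ep=z^{(1+\ep\sigma)/2}\sum_{n\in\Z}c_{\ep,n}z^n,\qquad t<|z|<1,\quad\ep=\pm,
\]
with real coefficients, all depending continuously on $\sigma$, which have the following property. Write $\varphi_\ep=\sum_{\eta=\pm}A_{\ep\eta}u_\eta=\sum_{\eta=\pm}B_{\ep\eta}v_\eta$ on $(t,1)$. Then for fixed $\sigma$, as $t\to0$,
\begin{align*}
t^{-(1+\ep\sigma)/2}A_{\ep\eta}&\to\frac{\Gamma(1-\ep\sigma)\Gamma(-\eta a_2)}{\prod_\pm\Gamma\big(\frac12(1-\ep\sigma-\eta a_2\pm a_1)\big)},\\
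B_{\ep\eta}&\to\frac{\Gamma(1+\ep\sigma)\Gamma(-\eta a_3)}{\prod_\pm\Gamma\big(\frac12(1+\ep\sigma-\eta a_3\pm a_4)\big)} .
\end{align*}
\end{lemma}

\begin{proof}
For $t<r^2$, consider the Banach algebra of Laurent series $g=\sum c_nz^n$ with the norm $\sum_{n\ge0}|c_n|r^n+\sum_{n<0}|c_n|(t/r)^n$. In it $\|z\|=\|t/z\|=r$. So $z^2Q=\delta_1+\delta_2+E+V$, where $V$ is affine in $E$ with coefficients of norm $O(r)$.

Put $E=\frac14(\sigma^2-1)-\delta_1-\delta_2+e$. For $\varphi_\ep=z^{(1+\ep\sigma)/2}g$ with $c_0=1$, the differential equation reads
\[
e=-(Vg)_0,\qquad c_n=\frac{((V+e)g)_n}{n(n+\ep\sigma)}\quad(n\ne0),
\]
where the subscripts denote Laurent coefficients. For small fixed $r$, the right-hand side is a contraction of the set $\|g-1\|+|e|\le\sqrt r$. We get a real solution $(g_\ep,E_\ep)$, continuous in $\sigma$.

Integrating $\varphi_+''\varphi_--\varphi_+\varphi_-''$ over $|z|=r$ gives
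\[
(E_+-E_-)\oint\frac{g_+g_-\,dz}{(z-t)(1-z)}=0 .
\]
The integral is $2\pi i+O(\sqrt r)$, so $E_+=E_-$.

Now let $t\to0$. The function $g_\ep$ is bounded on $t/r\le|z|\le r$ and has mean value $1$ on circles. So any subsequential limit is holomorphic at $0$ with value $1$. The corresponding limit of $\varphi_\ep$ solves \eqref{heun} with $t=0$, which is a hypergeometric equation. Hence this limit is
\[
z^{\frac{1+\ep\sigma}2}(1-z)^{\frac{1+a_3}2}\,{}_2F_1\big(\tfrac{1+\ep\sigma+a_3+a_4}2,\tfrac{1+\ep\sigma+a_3-a_4}2;1+\ep\sigma;z\big).
\]
Gauss's connection formula gives the limit of $B_{\ep\eta}$. The same argument in the variable $t/z$ replaces $(a_3,a_4,\ep)$ by $(a_2,a_1,-\ep)$, and gives the limit for $A_{\ep\eta}$.
\end{proof}

\begin{proposition}\label{end}
If $y_0$ is strongly critical, then there is a spherical quadrilateral with angles $a$. It can be chosen with $\ip{n_2}{n_4}$ arbitrarily close to $\cos2\pi y_0$ and with
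\begin{equation}\label{side}
\sgn\big(\ip p{n_1}\ip p{n_3}\big)=-S(y_0),
\end{equation}
where $p$ is a unit vector orthogonal to $n_2$ and $n_4$.
\end{proposition}

\begin{proof}
Put $y=(1+\sigma)/2$, $A_\ep=A_{\ep+}A_{\ep-}$ and $B_\ep=B_{\ep+}B_{\ep-}$. Let
\[
G_{ij}(y)=\prod_{m\in\mathcal M_{ij}}\frac1{\Gamma(y+m)\Gamma(y-m)},\qquad \Lambda(a)=\Gamma(a)\Gamma(-a)=\frac{-\pi}{a\sin\pi a}.
\]
By Lemma \ref{floquet}, as $t\to0$,
\begin{equation}\label{lim}
\begin{aligned}
t^{-1-\sigma}A_+&\to\Lambda(a_2)\Gamma(1-\sigma)^2G_{12}(1-y),& B_+&\to\Lambda(a_3)\Gamma(1+\sigma)^2G_{34}(y),\\
t^{-1+\sigma}A_-&\to\Lambda(a_2)\Gamma(1+\sigma)^2G_{12}(y),& B_-&\to\Lambda(a_3)\Gamma(1-\sigma)^2G_{34}(1-y).
\end{aligned}
\end{equation}
The reflection formula gives
\[
G_{ij}(y)G_{ij}(1-y)=\prod_{m\in\mathcal M_{ij}}\frac{\cos2\pi m-\cos2\pi y}{2\pi^2},
\]
which is negative when $\cos2\pi y$ is interior to $J_{ij}$.

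We also need an exact fact, valid for each small $t$. The $\varphi_\ep$ are the eigenvectors of $M_1M_2$, whose trace is $2\cos2\pi y$. The $u_\eta$ are the eigenvectors of $M_2$. So $A_+A_-=0$ if and only if $M_1,M_2$ have a common eigenvector, that is, if and only if $\cos2\pi y$ is an endpoint of $J_{12}$. The same holds for $B_+B_-$ and $J_{34}$.

\smallskip\textbf{Step 1.} \emph{Existence.}

Choose $y_1$ close to $y_0$ so that $\cos2\pi y$ is interior to $J$ on the interval $Y$ between them, where $Y$ contains $y_1$ but not $y_0$. Fix a small $t$. None of $A_\pm,B_\pm$ vanishes on $Y$, so their signs on $Y$ are those of the limits \eqref{lim} at $y_1$. Hence $A_+A_-<0$ and $B_+B_-<0$ on $Y$, and
\[
R:=\frac{A_+B_-}{A_-B_+}>0\quad\text{on }Y .
\]
At $y_1$ we have $R=O(t^{2\sigma})$, so $R<1$ there.

Since $y_0$ is strongly critical and $2y_0\notin\Z$, none of the numbers $1-y_0\pm m$, $m\in\mathcal M$, is a pole of $\Gamma$. So $A_+B_-\ne0$ at $y_0$ by \eqref{lim}. By the exact fact above, $A_-B_+=0$ at $y_0$. Thus $R\to+\infty$ as $y\to y_0$, and $R=1$ at some point $y\in Y$.

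At this point put $c=-A_+/A_-=-B_+/B_->0$. The positive Hermitian form $|\varphi_+|^2+c|\varphi_-|^2$ has no cross term in either of the bases $u_\pm$ and $v_\pm$. It is therefore invariant under $M_2$, $M_3$ and $M_1M_2$. By Lemma \ref{irr} the equation is unitary. It is also real, so we get a quadrilateral, with developing map $f=\varphi_+/(\sqrt c\,\varphi_-)$ in stereographic coordinates.

\smallskip\textbf{Step 2.} \emph{The normals.}

On side $2$, which is $(t,1)$, the function $f$ is real. On side $4$, which is $(-\infty,0)$, the function $e^{-i\pi\sigma}f$ is real. Since $f'$ is a real constant times $\varphi_-^{-2}$, these two real functions have derivatives of opposite signs. Hence $\ip{n_2}{n_4}=-\cos\pi\sigma=\cos2\pi y$. We may take $p$ to be the point $f=0$, and then $-p$ is the point $f=\infty$.

The function $g=e^{i\pi a_3}v_+/v_-$ is a M\"obius transform of $f$, and is real and increasing on side $3$. So the inner hemisphere of that side is $\im g>0$. At $f=0$ we have $g=-e^{i\pi a_3}B_{+-}/B_{++}$. Therefore
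\[
\sgn\ip p{n_3}=\sgn(-B_+\sin\pi a_3)=\sgn G_{34}(y_1).
\]
Similarly, $-e^{-i\pi a_2}u_+/u_-$ is real and increasing on side $1$, and equals $e^{-i\pi a_2}A_{--}/A_{-+}$ at $f=\infty$. Therefore
\[
\sgn\ip{-p}{n_1}=\sgn(-A_-\sin\pi a_2)=\sgn G_{12}(y_1).
\]
The product of these two signs is $S(y_0)$, which proves \eqref{side}.
\end{proof}

For a critical number that is not strongly critical, we perturb the angles and then return to them by the next lemma. Put $D_i=\det(n_{i-1},n_i,n_{i+1})$.

\begin{lemma}\label{deform}
Let $\Omega'$ be a spherical quadrilateral with angles $a_i'$ and normals $n_i'$, with all $D_i'\ne0$. Suppose that $\lfloor a_i\rfloor=\lfloor a_i'\rfloor$ for all $i$, and that there are unit vectors $n_i$ satisfying \eqref{gram} and $\sgn D_i=\sgn D_i'$. Then there is a spherical quadrilateral with angles $a$.
\end{lemma}

\begin{proof}
We have $D_3n_1-D_4n_2+D_1n_3-D_2n_4=0$, and likewise for the $n_i'$. So some $T\in GL(3,\R)$ maps each $n_i$ to a positive multiple of $n_i'$. The diffeomorphism $\Phi(x)=T^{\top}x/|T^{\top}x|$ of $S^2$ maps great circles to great circles. It maps the hemisphere $\ip x{n_i'}>0$ onto the hemisphere $\ip x{n_i}>0$.

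Pull back the round metric by the composition of $\Phi$ with the developing map of $\Omega'$. This gives a spherical quadrilateral with normals $n_i$. Since $\Phi$ preserves straight angles, the integer parts of the angles are unchanged. By \eqref{gram}, the angles are the $a_i$.
\end{proof}

\begin{proposition}\label{node}
Suppose that no spherical quadrilateral has the angles $a_1,\dots,a_4$ in any order, and let $y_0$ be critical. Then $\cos2\pi y_0$ is the lower endpoint of both $J_{12}$ and $J_{34}$.

Choose signs $\ep_i$ with $\cos\pi(\ep_1a_1+\ep_2a_2)=\cos2\pi y_0$ and $\sum\ep_ia_i\in2\Z$, and put $s_i=\ep_i\sin\pi a_i$. Then $S(y_0)=\sgn(s_2s_3)$.
\end{proposition}

\begin{proof}
By Proposition \ref{end}, $y_0$ is not strongly critical. So there are $m,m'\in\mathcal M$ with $m-y_0\in\Z_{\ge0}$, $m'-y_0\notin\Z_{\ge0}$ and $\cos2\pi m'=\cos2\pi y_0$. They belong to different pairs $\mathcal M_{ij}$. Hence $\cos2\pi y_0$ is a common endpoint of $J_{12}$ and $J_{34}$, and the signs $\ep_i$ exist.

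This endpoint is the lower one of $J_{12}$ exactly when $s_1s_2>0$, and the lower one of $J_{34}$ exactly when $s_3s_4>0$. Since $J$ has interior points, $s_1s_2s_3s_4>0$.

Let $n_i^0=(\cos\psi_i,\sin\psi_i,0)$, where $\psi_i-\psi_{i-1}\equiv\pi-\pi\ep_ia_i$ modulo $2\pi$. These vectors satisfy \eqref{gram}, and $\ip{n_2^0}{n_4^0}=\cos2\pi y_0\ne\pm1$. Write $[\,\cdot,\cdot\,]$ for the determinant of the horizontal projections of two vectors. Then $[n^0_{i-1},n^0_i]=s_i$.

Consider unit vectors $n_i$ that satisfy \eqref{gram} for angles close to $a$, with $\ip{n_2}{n_4}$ close to $\cos2\pi y_0$. After an orthogonal transformation, $n_2,n_4$ are horizontal and close to $n_2^0,n_4^0$. Then $n_1,n_3$ are close to $n_1^0,n_3^0$. Let $h_1,h_3$ be their third coordinates; we may assume $h_1\ge0$. We have
\begin{align*}
D_1&=h_1[n_2,n_4],& D_2&=h_1[n_2,n_3]+h_3[n_1,n_2],\\
D_3&=-h_3[n_2,n_4],& D_4&=h_1[n_3,n_4]+h_3[n_4,n_1].
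\end{align*}
If
\begin{equation}\label{far}
\sgn(h_1h_3)=\sgn(s_2s_3)=\sgn(s_1s_4),
\end{equation}
then no cancellation occurs, and $\sgn D_2=\sgn s_3$, $\sgn D_4=\sgn s_4$. So all such configurations satisfying \eqref{far} have the same four nonzero signs $\sgn D_i$. One of them exists for the angles $a$ themselves: take $\ip{n_2}{n_4}$ interior to $J$, and then the signs of $h_1,h_3\neq0$ may be chosen freely.

Now change slightly one of the two angles that define $m'$, so that $\cos2\pi y_0$ becomes an interior point of the interval of that pair. For the new angles $a'$, the number $y_0$ is strongly critical and $S(y_0)$ is unchanged. Proposition \ref{end} gives a quadrilateral with angles $a'$ and $\sgn(h_1h_3)=-S(y_0)$. If $-S(y_0)=\sgn(s_2s_3)$, then it satisfies \eqref{far}, and Lemma \ref{deform} gives a quadrilateral with angles $a$. This is excluded, so $S(y_0)=\sgn(s_2s_3)$.

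Interchanging $a_1$ and $a_2$ changes neither $\mathcal M$ nor $J$. So also $S(y_0)=\sgn(s_1s_3)$. Hence $s_1s_2>0$, and the common endpoint is the lower one.
\end{proof}

To return to PVI$(\theta)$, let $a_1,a_2,a_3$ be $\theta_0,\theta_1,\theta_t$ in some order, and let $a_4^\pm=|\theta_\infty\pm1|$. The intervals $J_{j4}$ are the same for both signs. If a unitary solution exists, then $J$ has nonempty interior by Lemma \ref{overlap}. The presence of two values $a_4^\pm$ has the following consequence.

\begin{lemma}\label{two}
Let $c\ne\pm1$ be an endpoint of both $J$ and $J_{34}$. Then for at least one of $a_4^\pm$ there is a critical $y_0$ with $\cos2\pi y_0=c$.
\end{lemma}

\begin{proof}
For some sign $\ep$ we have $c=\cos2\pi m^\pm$, where $m^\pm=\frac12(\theta_\infty\pm1+\ep a_3)$. Since $m^+-m^-=1$ and $2m^\pm\notin\Z$, one of $|m^\pm|$ exceeds $\frac12$. Take it as $y_0$.
\end{proof}

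\begin{proof}[Proof of Theorem \ref{interval}]
Only the converse remains. By Lemma \ref{integer}, no $\theta_i$ is an integer. By Lemma \ref{pole}, no quadrilateral has angles $(a_1,a_2,a_3,a_4^\pm)$ in this cyclic order.

The hypothesis on $\theta$ implies that $J_{12}$ and $J_{34}$ have no common endpoint. So $\pm1\notin J$, and every critical number is strongly critical. By Proposition \ref{end} there are no critical numbers. Lemma \ref{two} then gives $J=J_{12}\subset J_{34}$. Since $\frac12(a_1+a_2)$ is not critical, $a_1+a_2\le1$.

The reflection $a_1\leftrightarrow a_3$ gives in the same way $J_{23}\subset J_{14}$ and $a_2+a_3\le1$. The first inclusion now reads
\[
|\omega-a_3|\le|a_1-a_2|,\qquad a_1+a_2\le\omega+a_3\le2-a_1-a_2,
\]
and the second reads the same with $a_1$ and $a_3$ interchanged. Hence
\[
a_2+|a_1-a_3|\le\omega\le2-a_1-a_2-a_3 .
\]
If $a_2\le\max\{a_1,a_3\}$, we also get $\omega\le a_1+a_3-a_2$, which proves \eqref{poly}. Otherwise $\omega\le a_2-|a_1-a_3|$. Then $a_1=a_3$ and $\omega=a_2$, contrary to the hypothesis on $\theta$.
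\end{proof}

\section{The proof of Theorem \ref{main}}

We need two explicit families of quadrilaterals.

\begin{lemma}\label{explicit}
For $0<\nu<\frac12$ and integers $k,l\ge1$, there are spherical quadrilaterals with angles $(2k+\nu,\nu,2l-\nu,\nu)$ and with angles $(k-\nu,k+\nu,1-\nu,1+\nu)$.
\end{lemma}

\begin{proof}
In a hemisphere, draw a geodesic arc from a boundary point $C$ to an interior point $A$, at angle $\nu$ to the boundary. Take the $k$-sheeted cover of the hemisphere branched at $A$, and cut it along one lift of this arc. The result is a triangle $ACD$ with angles $2k$, $1-\nu$, $\nu$.

Let $L$ be a lune of angle $\nu$ with vertices $A$ and $B$. Glue an initial segment of one of its sides to $AC$. We get a quadrilateral $ABCD$ with angles $(2k+\nu,\nu,2-\nu,\nu)$.

The lune $L$ lies in a hemisphere $H$ whose boundary contains the free side $AB$, and $C$ is interior to $H$. If $l>1$, cut $L$ along a geodesic arc from $C$ to an interior point of that side. Insert the $(l-1)$-sheeted cover of $H$ branched at $C$, cut along a lift of the same arc. The side $AB$ remains geodesic, and the angle at $C$ becomes $2l-\nu$.

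For the second family, note that the angles $1-\nu$, $\frac{1+\nu}2$, $\frac{1+\nu}2$ have sum greater than $1$. Since $\nu<\frac12$, the sum of any two is less than $1$ plus the third. So they are the angles of a convex spherical triangle. Reflecting it in its base gives a quadrilateral with angles $(1-\nu,1+\nu,1-\nu,1+\nu)$.

Gluing a hemisphere along a side of length less than $2\pi$ adds $1$ to both adjacent angles, and the new side again has length less than $2\pi$. Do this $k-1$ times on the first side.
\end{proof}

\begin{lemma}\label{arith}
Let $0<\nu<\frac12$, and let $N_1,\dots,N_4$ be integers of the same parity. Suppose that no spherical quadrilateral has the angles $|N_i+\nu|$ in any order. Then one of the following holds.
\begin{itemize}
\item[(a)] At least three of the $N_i$ vanish.
\item[(b)] $N$ is a permutation of $(k,l,\pm l,-k)$ with $k\ge|l|\ge1$, but not of $(k,1,-1,-k)$.
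\end{itemize}
\end{lemma}

\begin{proof}
Assume $N_1\ge N_2\ge N_3\ge N_4$, and define the integers
\[
u=\tfrac{N_1+N_2}2,\quad v=\tfrac{N_1-N_2}2,\quad w=-\tfrac{N_3+N_4}2,\quad x=\tfrac{N_3-N_4}2 .
\]
Then $J=[\cos2\pi\nu,1]$ and $\mathcal M=\{|u+\nu|,\,v,\,|w-\nu|,\,x\}$. Also $u+w\ge0$. If $w<0$, then $u\ge1$ and $1+\nu$ is strongly critical. If $u<0$, then $w\ge1$ and $1-\nu$ is strongly critical. So $u,w\ge0$ by Proposition \ref{end}.

The numbers $i+\nu$ with $1\le i\le u$, and $i+1-\nu$ with $0\le i\le w-1$, are critical. In Proposition \ref{node} we have
\[
(s_1,s_2,s_3,s_4)=\pm(1,1,-1,-1)\sin\pi\nu,
\]
so $S=-1$ at each of them.

To compute $S$, we take $y\in(i,i+\nu)$ in the first case and $y\in(i+1-\nu,i+1)$ in the second. Recall that $\sgn\Gamma(\xi)=(-1)^j$ for $-j<\xi<1-j$, $j\ge0$. In both cases we find
\[
S=-(-1)^{e(i)},\qquad e(i):=\sum_{z\in\{u,v,w,x\}}\max\{z-i,0\}.
\]
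Moreover $e(0)=N_1-N_4$ is even. Hence $e(i)$ is even for $0\le i\le U:=\max\{u,w-1\}$. Taking differences, we get:
\begin{equation}\label{even}
\text{for $0\le i<U$, an even number of $u,v,w,x$ exceed $i$.}
\end{equation}

Let $z_1\ge z_2\ge z_3\ge z_4$ be these four numbers. We claim that $z_1=z_2$ and $z_3=z_4$. We use the inequality $v+x\le u+w$, which is equivalent to $N_3\le N_2$.

If $z_3>z_4$, then $z_4\ge U$ by \eqref{even}. So $z_4=u=U$, the other three numbers are at least $u+1$, and $w\le u+1$. This contradicts $v+x\le u+w$.

If $z_3=z_4$ and $z_1>z_2$, then $z_2\ge U$ by \eqref{even}. Since $e(0)$ is even, $z_1\ge U+2>\max\{u,w\}$. So $z_1$ is one of $v,x$, and the other is at most $u+w-z_1<\min\{u,w\}$. This contradicts $z_3=z_4$, and the claim follows.

There are three ways to pair the four numbers. If $u=v$ and $w=x$, then $N=(2k,0,0,-2l)$ with $k,l\ge0$. The other two pairings give $N_4=-N_1$ and $N_3=\pm N_2$. Finally, Lemma \ref{explicit} excludes $(2k,0,0,-2l)$ with $k,l\ge1$, as well as $(k,1,-1,-k)$.
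\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Smoothness in case (i) was proved in \S3. In cases (ii) and (iii), the Heun equations of Lemma \ref{pole} have exponent differences $n_i+\frac12$, where $(n_i)$ is one of
\[
(n,n,n,n\pm1),\qquad(1,1,1,1),\qquad(1,1,1,0).
\]
None of these satisfies \eqref{clcond}, so smoothness follows from Theorem B.

Conversely, suppose that PVI$(\theta)$ has a unitary solution and is smooth on $\R\setminus\{0,1\}$. By Lemma \ref{integer}, no $\theta_i$ is an integer. Let $a_1,a_2,a_3$ be $\theta_0,\theta_1,\theta_t$ in any order. The three real intervals realize all cyclic orders of four points, up to reflection. So by Lemma \ref{pole}, no spherical quadrilateral has the angles $a_1,a_2,a_3,a_4^\pm$ in any order.

\smallskip\textbf{Step 1.} \emph{The four exponents are at the same distance from $\Z$.}

Let $c$ be an endpoint of $J$ and of $J_{34}$. If $c=\pm1$, it is also an endpoint of $J_{12}$. If $c\ne\pm1$, it is the lower endpoint of both intervals, by Lemma \ref{two} and Proposition \ref{node}. So every endpoint of $J$ is an endpoint of $J_{12}$. Permuting the indices, we obtain for all $\{j,k,l\}=\{1,2,3\}$:
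\begin{equation}\label{incl}
J_{kl}\subset J_{j4},\ \text{and if their upper endpoints coincide, they equal $1$.}
\end{equation}

Write $a_j=q_j\pm\nu_j$ with $q_j\in\Z$ and $0<\nu_j\le\frac12$, and assume $\nu_1\ge\nu_2\ge\nu_3$. Define $\ell\in(0,1)$ by $\cos\pi\ell=(-1)^{q_1+q_2+q_3}\cos\pi a_4^\pm$. Then
\begin{align*}
J_{kl}&=(-1)^{q_k+q_l}\,[\cos\pi(\nu_k+\nu_l),\ \cos\pi(\nu_k-\nu_l)],\\
J_{j4}&=(-1)^{q_k+q_l}\,[\cos\pi(\ell+\nu_j),\ \cos\pi(\ell-\nu_j)].
\end{align*}
The inclusion $J_{12}\subset J_{34}$ gives
\[
\nu_1+\nu_2-\nu_3\le\ell\le\nu_1-\nu_2+\nu_3 .
\]
So $\nu_2=\nu_3$ and $\ell=\nu_1$, and hence $J_{12}=J_{34}$. By \eqref{incl}, the upper endpoint of this interval is $1$. This means $\nu_1=\nu_2$ or $\nu_1+\nu_2=1$. In either case,
\[
\nu_1=\nu_2=\nu_3=\ell=:\nu .
\]
Now $J_{kl}=J_{j4}$ for all $j$. If $\nu<\frac12$, then \eqref{incl} also shows that $q_1,q_2,q_3$ have the same parity.

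\smallskip\textbf{Step 2.} \emph{The case $\nu<\frac12$.}

By Step 1 there are integers $N_1,\dots,N_4$ of the same parity with
\[
a_j=|N_j+\nu|\quad(j=1,2,3),\qquad\theta_\infty=|N_4+1+\nu| .
\]
Lemma \ref{arith} applies to both $N=(N_1,N_2,N_3,N_4)$ and $N'=(N_1,N_2,N_3,N_4+2)$.

Suppose that one of them is of type (b). Then $N_1,N_2,N_3\ne0$, so both are of type (b). In each vector the absolute values of the entries form two equal pairs. This forces $|N_4|=|N_4+2|=1$. So both vectors have $|l|=1$, and the sum of the entries of each is $0$ or $\pm2$. The two sums differ by $2$, so one of them is $0$. That vector is a permutation of $(k,1,-1,-k)$, which is excluded.

Thus both vectors are of type (a). One of $N_4,N_4+2$ is nonzero, so $N_1=N_2=N_3=0$ and $N_4$ is even. This is case (i).

\smallskip\textbf{Step 3.} \emph{The case $\nu=\frac12$.}

Write $a_j=n_j+\frac12$, relabelled so that $n_1\ge n_2\ge n_3$, and write $\theta_\infty=n_4+\frac12$. If $n_1=0$, we are in case (i), so let $n_1\ge1$. By Lemma \ref{pole} and Theorem B, condition \eqref{clcond} fails for both
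\[
(n_1,n_2,n_3,n_4+1)\qquad\text{and}\qquad(n_1,n_2,n_3,\max\{n_4-1,0\}).
\]
The first vector, with $\{i,j\}=\{1,4\}$, gives $n_1+n_4\le n_2+n_3$. In particular $n_2\ge1$. The second, with $\{i,j\}=\{1,2\}$, then gives $n_1+n_2\le n_3+\max\{n_4,1\}$.

If $n_4\ge1$, adding the two inequalities gives $n_1\le n_3$. Hence $n_1=n_2=n_3=n_4$, which is case (ii). If $n_4=0$, the second inequality gives $n_1=n_2=n_3=1$, which is case (iii).
\end{proof}

\end{document}
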